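# Homogeneous 3-dimensional spacetimes: a short proof of the classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of a theorem of Allout, Belkacem and Zeghib. A simply connected homogeneous Lorentz 3-manifold, complete or not, is a Lie group with a left-invariant metric, a symmetric space, or a non-unimodular elliptic plane wave. Spaces of the third kind are not even locally of the first two kinds. The main step is one bracket computation, which treats rotations, boosts and null rotations together. The proof uses no curvature tensor, no Levi decomposition and no classification of symmetric spaces.

## 1. Introduction

Homogeneous pseudo-Riemannian manifolds come from two familiar sources.

- Lie groups with a left-invariant metric. In dimension three and Lorentz signature we call them *Lorentz groups*, as in [ABZ].
- Symmetric spaces, in which every point is fixed by an isometry with differential $-\mathrm{Id}$.

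In dimension three these account for all the simply connected Riemannian examples [Sek], and for all the simply connected, geodesically complete Lorentzian ones [Cal]. Allout, Belkacem and Zeghib [ABZ] showed that exactly one more family appears when completeness is dropped. The purpose of this note is to prove their classification more simply, in its global form and with its local assertions.

### 1.1. Heisenberg extensions

Write $\mathfrak{heis}$ for the Lie algebra of the 3-dimensional Heisenberg group $\mathrm{Heis}$, and $\mathfrak z$ for its center. A one-parameter group $\rho$ of automorphisms of $\mathrm{Heis}$ defines a group $G_\rho=\mathbb R\ltimes_\rho\mathrm{Heis}$, with Lie algebra $\mathfrak g_\rho=\mathbb RT\ltimes\mathfrak{heis}$. We denote by $\mathrm P_\rho$ any space
$$G_\rho/\exp(\mathbb RX),\qquad X\in\mathfrak{heis}\setminus\mathfrak z,$$
equipped with a $G_\rho$-invariant Lorentz metric.

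Let $A$ be the endomorphism of the plane $\mathfrak{heis}/\mathfrak z$ induced by $\operatorname{ad}_T$. The space $\mathrm P_\rho$ is *elliptic* if the eigenvalues of $A$ are not real, so that $\rho$ acts on this plane by similarities with non-trivial rotation part. It is *non-unimodular* if $\operatorname{tr}\operatorname{ad}_T\ne0$.

The spaces with both properties are the plane waves
$$2\,du\,dv+\kappa\,\frac{x^2}{u^2}\,du^2+dx^2,\qquad u>0,\quad \kappa<-\tfrac14;$$
see [BO] and [ABZ, Theorem 1.4]. These coordinates enter neither the statement nor the proof.

### 1.2. Classification of homogeneous Lorentz 3-spaces

**Theorem 1.1** ([ABZ, Theorem 1.8]). *Let $M$ be a connected, simply connected, homogeneous Lorentz manifold of dimension three. Then $M$ is globally isometric to one of the following:*

- *a Lorentz group;*
- *a globally symmetric space;*
- *a non-unimodular elliptic plane wave $\mathrm P_\rho$.*

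*No space of the third kind is locally symmetric or locally isometric to a Lorentz group.*

The main case is that of a one-dimensional isotropy algebra $\mathbb RX$. Whatever its type, $X$ has a cyclic vector in the tangent space. The isometry algebra therefore has a basis $X$, $T$, $Y=[X,T]$, $Z=[X,Y]$, and the remaining brackets are found by applying $\operatorname{ad}_X$ to $[T,Y]$. Either a simply transitive normal subgroup appears at once, or three structure constants remain, subject to
$$\varepsilon\, b\, d=0.$$
The case $d=0$ gives a Lorentz group, $b=0$ a symmetric space, and $\varepsilon=0$ a Heisenberg extension.

### 1.3. Literature

The proof in [ABZ] has three parts, which we replace as follows.

1. For one-dimensional isotropy, it treats solvable and non-solvable isometry groups separately, using the Levi decomposition (§§4–5). Proposition 3.2 covers both.
2. For larger isotropy, it derives constant curvature from the Ricci tensor. It then uses a developing map and a study of orbits in the Minkowski, de Sitter and anti de Sitter spaces (§§2, 6). Here we write down a complement of the isotropy algebra directly.
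3. Its last assertion rests on a parallel null field, holonomy, the determination of the flat $\mathrm P_\rho$, and the Cahen–Wallach classification (§§7–8). Here it follows from a trace and from the fact that $\mathfrak g_\rho$ has only one 3-dimensional subalgebra.

We keep two short arguments from [ABZ, §§3 and 4.1], and prove them again as Lemma 2.1(1) and Lemma 4.1. The construction of symmetries from an involution, and the use of transvections, go back to É. Cartan.

Local lists of 3-dimensional metrics with four Killing fields are due to Kruchkovich (see the account in [Kru, §2]). Bowers [Bow] obtains the Lorentzian pairs from a classification of low-dimensional Lie algebras. Fels and Renner [FR, Theorem 2.1] proved that 3-dimensional homogeneous pseudo-Riemannian spaces with connected isotropy are reductive. Step 2 of Proposition 3.2 recovers this for one-dimensional isotropy.

The closest work in method is the recent local classification in dimension four [GGRV]. It also seeks a complement of the isotropy that is a subalgebra or is symmetric, adjusts it by isotropy elements, and uses the eigenspaces of a boost. It proceeds one isotropy type at a time, and quotes [ABZ] for dimension three. To our knowledge, the uniform computation of Proposition 3.2 and the argument of Proposition 6.1 are new.

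### 1.4. Organization of the article

Section 2 passes from Lie algebras to global isometries. Section 3 contains the bracket computation, and Section 4 treats subalgebras of Heisenberg extensions. The list in Theorem 1.1 is obtained in Section 5, and the last assertion is proved in Section 6.

## 2. Isotropy and global identification

Besides elementary Lie theory, we use two standard facts [ON, Chapter 9]. The isometry group of a connected pseudo-Riemannian manifold is a Lie group. A Killing field $K$ on a connected open set is determined by its value $K_p$ and the skew-symmetric endomorphism $(\nabla K)_p$ at one point $p$.

### 2.1. The isotropy algebra

Fix a point $p$ of a Lorentz 3-manifold $M$ and put $V=T_pM$. A Lie algebra $\mathfrak g$ of germs of Killing fields at $p$ is *transitive* if its values at $p$ fill $V$. Its *isotropy algebra* is $\mathfrak i=\{K\in\mathfrak g:K_p=0\}$.

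An element $K\in\mathfrak i$ acts on $\mathfrak g/\mathfrak i=V$, through $\operatorname{ad}_K$, as $-(\nabla K)_p$. This embeds $\mathfrak i$ in $\mathfrak{so}(V)\cong\mathfrak{sl}(2,\mathbb R)$, for which $V$ is the adjoint representation. In particular $\dim\mathfrak i\le3$.

A vector space complement $\mathfrak m$ of $\mathfrak i$ is called *symmetric* if $[\mathfrak i,\mathfrak m]\subset\mathfrak m$ and $[\mathfrak m,\mathfrak m]\subset\mathfrak i$.

### 2.2. Global identification

Let $M$ be as in Theorem 1.1, and let $G$ be the universal cover of the identity component of its isometry group. Then $M=G/I$, where $I$ is the stabilizer of $p$. Since $M$ is simply connected, $I$ is connected. We regard the Lie algebra $\mathfrak g$ of $G$ as a transitive algebra of Killing fields.

**Lemma 2.1.**

1. *If a subalgebra $\mathfrak l$ is complementary to $\operatorname{Ad}(h)\mathfrak i$ for every $h\in G$, then $M$ is isometric to a Lorentz group. This applies to any ideal complementary to $\mathfrak i$.*
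2. *If $\mathfrak i$ has a symmetric complement, then $M$ is globally symmetric.*

*Proof.* (1) Let $L$ be the connected Lie subgroup with algebra $\mathfrak l$; it need not be assumed closed. The isotropy algebra at $hp$ is $\operatorname{Ad}(h)\mathfrak i$, so all $L$-orbits are open and all stabilizers in $L$ are discrete. As $M$ is connected, there is only one orbit. The orbit map $L\to M$ is then a covering, hence a diffeomorphism. It pulls the metric back to a left-invariant one.

(2) The map equal to $\mathrm{Id}$ on $\mathfrak i$ and to $-\mathrm{Id}$ on the complement is an automorphism of $\mathfrak g$. It integrates to an involution $\sigma$ of $G$ that fixes $I$ pointwise. Hence $s(hp)=\sigma(h)p$ defines a diffeomorphism of $M$, with $s(p)=p$ and $d_ps=-\mathrm{Id}$. Since $s\circ h=\sigma(h)\circ s$, its differential is isometric at every point. The conjugates of $s$ by $G$ are the symmetries at the other points. $\square$

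## 3. Complements of the isotropy algebra

In this section $\mathfrak g$ is any transitive algebra of germs of Killing fields, with isotropy algebra $\mathfrak i$.

### 3.1. One bracket determines the others

Given $X\in\mathfrak i$ and $T\in\mathfrak g$, put
$$D=\operatorname{ad}_X,\qquad Y=DT,\qquad Z=DY,\qquad W=[T,Y],\qquad \mathfrak m=\operatorname{span}(T,Y,Z).$$
Since $D$ is a derivation,
$$DW=[T,Z],\qquad D^2W=[Y,Z]+[T,DZ],\qquad D^3W=2[Y,DZ]+[T,D^2Z].\tag{3.1}$$

**Lemma 3.1.** *Suppose that $DZ=\varepsilon Y$ with $\varepsilon\in\mathbb R$. Then*
$$[T,Z]=DW,\qquad [Y,Z]=D^2W-\varepsilon W.\tag{3.2}$$
*If moreover $W\in\mathfrak m$, then $\mathfrak m$ is a subalgebra normalized by $X$.*

*Proof.* The formulas follow from (3.1). The space $\mathfrak m$ is $D$-invariant, so if it contains $W$, it contains all three brackets of $T,Y,Z$. $\square$

### 3.2. Isotropy of dimension one

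**Proposition 3.2.** *Let $\mathfrak i=\mathbb RX$ with $X\neq0$. Either $\mathfrak i$ has a complementary ideal, or $\mathfrak g$ has a basis $X,T,Y,Z$ with*
$$\begin{aligned}
[X,T]&=Y, & [X,Y]&=Z, & [X,Z]&=\varepsilon Y,\\
[T,Y]&=bY+dX,\quad & [T,Z]&=bZ,\quad & [Y,Z]&=-\varepsilon d\,X,
\end{aligned}\tag{3.3}$$
*where the real numbers $\varepsilon,b,d$ satisfy $\varepsilon bd=0$.*

*Proof.* *Step 1: a cyclic vector.* Let $J$ be the endomorphism of $V$ induced by $D$. It is non-zero and skew-symmetric, so it has rank two and trace zero. Its characteristic polynomial is therefore $t^3-\varepsilon t$ for some real $\varepsilon$.

If $\varepsilon\ne0$, the three complex roots are distinct. If $\varepsilon=0$, then $J$ is nilpotent of rank two, so $J^2\ne0$. Either way the minimal polynomial has degree three, and $J$ has a cyclic vector. Lift that vector to $T\in\mathfrak g$. Then $X,T,Y,Z$ is a basis of $\mathfrak g$.

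*Step 2: $DZ=\varepsilon Y$.* Since $J^3=\varepsilon J$, the operator $D^3-\varepsilon D$ maps $\mathfrak g$ into $\mathbb RX$. Applying it to $T$ gives $DZ=\varepsilon Y+eX$ for some $e$, and so $D^2Z=\varepsilon Z$. Applying it to $W$ and using (3.1) gives
$$(D^3-\varepsilon D)W=2e[Y,X]=-2eZ.$$
This must lie in $\mathbb RX$, so $e=0$.

*Step 3: the choice of the lift.* Write
$$W=aT+bY+cZ+dX.$$
Replacing $T$ by $T'=T+sX$ leaves $Y$ and $Z$ unchanged, and replaces $W$ by $W'=W+sZ$.

If $a\ne0$, take $s=d/a$. Then $W'=aT'+bY+(c+s)Z$. By Lemma 3.1, $\operatorname{span}(T',Y,Z)$ is an ideal complementary to $\mathfrak i$.

If $a=0$, take $s=-c$ and drop the primes. Then $W=bY+dX$, and (3.2) gives $[T,Z]=bZ$ and $[Y,Z]=-\varepsilon dX$. This is (3.3). Finally, the Jacobi identity
$$[T,[Y,Z]]=[[T,Y],Z]+[Y,[T,Z]]$$
reads $\varepsilon dY=\varepsilon dY-2\varepsilon bd\,X$. Hence $\varepsilon bd=0$. $\square$

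### 3.3. Isotropy of dimension two

**Proposition 3.3.** *If $\dim\mathfrak i=2$, then $\mathfrak i$ has a complementary ideal.*

*Proof.* A 2-dimensional subalgebra of $\mathfrak{sl}(2,\mathbb R)$ is conjugate to the upper triangular one. So $\mathfrak i$ has a basis $H,X$ with $[H,X]=X$, where $H$ has eigenvalues $-1,0,1$ on $V$, and $X$ maps each of the first two eigenlines onto the next.

The eigenvalues of $\operatorname{ad}_H$ are $0,1$ on $\mathfrak i$, and hence $-1,0,0,1,1$ on $\mathfrak g$. Its eigenspaces $\mathfrak g_k$ thus satisfy
$$[\mathfrak g_j,\mathfrak g_k]\subset\mathfrak g_{j+k},\qquad \mathfrak g_2=0,\qquad \mathfrak g_{-1}=\mathbb RT\ \text{ for some } T\notin\mathfrak i.$$
The vectors $T$, $Y\in\mathfrak g_0$ and $Z\in\mathfrak g_1$ project to a basis of $V$. Therefore $\mathfrak m$ is a complement of $\mathfrak i$, normalized by $H$. Moreover $DZ\in\mathfrak g_2=0$ and $W\in\mathfrak g_{-1}\subset\mathfrak m$. By Lemma 3.1, $\mathfrak m$ is a subalgebra normalized by $X$ as well, so it is an ideal. $\square$

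## 4. The Heisenberg extensions

We return to the notation of §1.1, with $X\in\mathfrak{heis}\setminus\mathfrak z$.

**Lemma 4.1.**

1. *If $A$ has a real eigenline that does not contain the class of $X$, then some 3-dimensional subalgebra of $\mathfrak g_\rho$ contains no $\operatorname{Ad}(G_\rho)$-conjugate of $X$.*
2. *If $A$ has no real eigenvalue, then $\mathfrak{heis}$ is the only 3-dimensional subalgebra of $\mathfrak g_\rho$.*

*Proof.* (1) The preimage $\mathfrak a\subset\mathfrak{heis}$ of the eigenline is a 2-dimensional ideal of $\mathfrak g_\rho$. Thus $\mathfrak l=\mathbb RT\oplus\mathfrak a$ is a subalgebra. The set $\mathfrak{heis}\setminus\mathfrak a$ is $\operatorname{Ad}(G_\rho)$-invariant, contains $X$, and is disjoint from $\mathfrak l$.

(2) Let $\mathfrak l\ne\mathfrak{heis}$ be a 3-dimensional subalgebra. Then $\mathfrak a=\mathfrak l\cap\mathfrak{heis}$ is a 2-dimensional ideal of $\mathfrak l$. It contains $\mathfrak z$, because the bracket of two vectors independent modulo $\mathfrak z$ spans $\mathfrak z$. Since $\mathfrak l$ contains an element of $T+\mathfrak{heis}$, the line $\mathfrak a/\mathfrak z$ is $A$-invariant. This is a contradiction. $\square$

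## 5. The three classes, proof of the first part of Theorem 1.1

Write $M=G/I$ as in §2.2.

If $\dim\mathfrak i=0$ or $2$, then $\mathfrak i$ has a complementary ideal, namely $\mathfrak g$ itself or the one given by Proposition 3.3. By Lemma 2.1(1), $M$ is a Lorentz group.

If $\dim\mathfrak i=3$, the map $\mathfrak g\to\mathfrak{so}(V)$, $K\mapsto(\nabla K)_p$, is bijective on $\mathfrak i$. Its kernel $\mathfrak m$ is thus a complement of $\mathfrak i$. It is $\operatorname{Ad}(I)$-invariant, since $I$ preserves $p$ and $\nabla$. For $K,K'\in\mathfrak m$ we have
$$[K,K']_p=(\nabla_KK'-\nabla_{K'}K)_p=0.$$
So $\mathfrak m$ is a symmetric complement, and $M$ is globally symmetric by Lemma 2.1(2).

Suppose finally that $\dim\mathfrak i=1$. A complementary ideal would again make $M$ a Lorentz group. By Proposition 3.2 we may therefore assume (3.3), with $\varepsilon bd=0$. Put $\mathfrak m=\operatorname{span}(T,Y,Z)$.

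- If $d=0$, then $\mathfrak m$ is an ideal, and $M$ is a Lorentz group.
- If $b=0$, then $\mathfrak m$ is a symmetric complement, and $M$ is globally symmetric.
- Otherwise $\varepsilon=0$ and $b\neq0$. Then $X,Y,Z$ span a Heisenberg ideal with center $\mathbb RZ$. Since $G$ is simply connected and $I$ is connected, we have $G=G_\rho$ and $M=\mathrm P_\rho$, where $\rho$ is generated by $\operatorname{ad}_T$.

In the last case $\operatorname{tr}\operatorname{ad}_T=2b\ne0$. If $A$ has no real eigenvalue, $M$ is thus a non-unimodular elliptic plane wave. If $A$ has a real eigenline, this line does not contain the class of $X$, because $[T,X]=-Y$. Lemmas 4.1(1) and 2.1(1) then show that $M$ is a Lorentz group. $\square$

**Remark 5.1** (The Riemannian case). For a positive definite metric, $\mathfrak{so}(V)$ has no 2-dimensional subalgebra, and Proposition 3.2 holds with $\varepsilon<0$. The relation becomes $bd=0$, so the same proof gives Sekigawa's theorem.

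## 6. Elliptic plane waves, proof of the last assertion of Theorem 1.1

Let $\mathrm P_\rho=G_\rho/\exp(\mathbb RX)$ be elliptic, with base point $p$, and write $\mathfrak g=\mathfrak g_\rho$. Since $\mathbb RX$ is not an ideal, $\mathfrak g$ embeds in the algebra $\hat{\mathfrak g}$ of all germs of Killing fields at $p$. Lemma 4.1(2) gives:

$$\text{no subalgebra of }\mathfrak g\text{ is complementary to }\mathbb RX.\tag{6.1}$$

### 6.1. There are no other local Killing fields

**Proposition 6.1.** *We have $\hat{\mathfrak g}=\mathfrak g$.*

*Proof.* Let $\hat{\mathfrak i}$ be the isotropy algebra of $\hat{\mathfrak g}$. Then $\hat{\mathfrak g}=\mathfrak g+\hat{\mathfrak i}$ and $\mathfrak g\cap\hat{\mathfrak i}=\mathbb RX$. We must exclude $\dim\hat{\mathfrak i}=2$ and $\dim\hat{\mathfrak i}=3$.

If $\dim\hat{\mathfrak i}=2$, Proposition 3.3 gives an ideal $\mathfrak m$ of $\hat{\mathfrak g}$ complementary to $\hat{\mathfrak i}$. Choose $H\in\hat{\mathfrak i}\setminus\mathbb RX$. Then $\mathfrak m\oplus\mathbb RH$ is a subalgebra of codimension one in $\hat{\mathfrak g}$ that does not contain $X$. Its intersection with $\mathfrak g$ contradicts (6.1).

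If $\dim\hat{\mathfrak i}=3$, then $\hat{\mathfrak i}\cong\mathfrak{sl}(2,\mathbb R)$. The algebra $\mathfrak g$ acts by brackets on the plane $E=\hat{\mathfrak g}/\mathfrak g$, and the action of $X$ on $E$ is its action on $\hat{\mathfrak i}/\mathbb RX$. This action has trace zero, and it is non-zero because $\hat{\mathfrak i}$ is simple. Hence it is not scalar, and there is $v\in E$ with $X\cdot v\notin\mathbb Rv$. The stabilizer
$$\{K\in\mathfrak g:\ K\cdot v\in\mathbb Rv\}$$
is a subalgebra defined by one linear equation, which $X$ does not satisfy. This again contradicts (6.1). $\square$

### 6.2. End of the proof

Suppose that $\mathrm P_\rho$ is locally isometric to a Lorentz group. By homogeneity we may take the local isometry to be defined near $p$. The right-invariant fields of the group are Killing fields and form a frame. They give a subalgebra of $\hat{\mathfrak g}=\mathfrak g$ complementary to $\mathbb RX$, contradicting (6.1).

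Suppose that $\mathrm P_\rho$ is locally symmetric. The geodesic symmetry at $p$ is then a local isometry with differential $-\mathrm{Id}$. It induces an automorphism $\sigma$ of $\hat{\mathfrak g}=\mathfrak g$ with $\sigma(T)\in-T+\mathbb RX$. The linear form $K\mapsto\operatorname{tr}\operatorname{ad}_K$ is invariant under automorphisms, and it vanishes on $X$ because $\operatorname{ad}_X$ is nilpotent. Therefore
$$\operatorname{tr}\operatorname{ad}_T=\operatorname{tr}\operatorname{ad}_{\sigma(T)}=-\operatorname{tr}\operatorname{ad}_T,$$
which is impossible when $\mathrm P_\rho$ is non-unimodular. This proves Theorem 1.1. $\square$
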